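\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,
  citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vbl}{\operatorname{vbl}}
\newcommand{\Good}{\operatorname{Good}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Insert}{\mathsf{Insert}}
\newcommand{\Trial}{\mathsf{Trial}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
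\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sS}{\mathsf S}

\title[A short proof of the counting and sampling local lemma]
{A short proof of the general counting and sampling Lov\'asz local lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be a family of constraints on independent random variables,
and suppose that the violation probabilities satisfy
\[
p_a\leq \frac17\,x_a\prod_{b\in N_G^2(a)}(1-x_b)
\]
for some $x\in(0,1)^{\cC}$, where $b$ ranges over the other constraints
within distance two of $a$ in the dependency graph. We give a short,
self-contained proof that approximate counting and sampling of satisfying
assignments then take polynomial time, with an absolute exponent. Jain,
Mizgerd, and Pham proved this with $1/100$ in place of $1/7$.

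Our algorithm runs a Markov chain on triples consisting of a $2$-tree and
two assignments. It makes no recursive calls and enumerates no trees, and
its transitions involve no partition functions. The analysis applies two
sign-reversing involutions to a two-copy identity that was also used by
Achlioptas.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The Lov\'asz Local Lemma (LLL) says that unlikely events with few
dependencies can all be avoided at once. We consider its version for
independent variables. Let $V$ be a finite set, let
$\nu=\bigotimes_{v\in V}\nu_v$ be a product distribution with finite support
$\Omega=\prod_{v\in V}\Omega_v$, and let $\cC$ be a family of $m\geq1$
constraints. A constraint $a$ depends only on a set $\vbl(a)\subseteq V$ of
variables. It is violated on an event $B_a\subseteq\Omega$, of probability
$p_a=\nu(B_a)$. The dependency graph $G$ joins two constraints when they
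have a variable in common. We denote by $N_G(a)$ the set of constraints at
distance one from $a$, and by $N_G^2(a)$ the set at distance one or two.

If $p_a\leq x_a\prod_{b\in N_G(a)}(1-x_b)$ for some $x\in(0,1)^{\cC}$ and
all $a$, then a satisfying assignment exists \cite{EL} and can be found
efficiently \cite{MT}. Counting and sampling such assignments require more.
Write $p=\max_ap_a$, and let $\Delta\geq1$ bound the degrees of $G$. Unless
$\mathrm{NP}=\mathrm{RP}$, approximate counting is intractable when
$p\Delta^2$ is allowed to be a large constant \cite{BGGGS}. A line of
algorithms starting with Moitra \cite{Moitra} reached $p\Delta^5\lesssim1$
for general constraints \cite{HWY}, and $p\Delta^{2+o(1)}\lesssim1$ for
atomic constraints over large domains \cite{WY}. Liu, Wang, Yin, Zhang, and
Zhou (LWYZZ) \cite{LWYZZ} then closed the gap for counting, with an FPRAS
under $4\mathrm e\,p(\Delta+1)^2\leq1$. Jain, Mizgerd, and Pham (JMP)
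\cite{JMP} obtained both counting and sampling under an asymmetric condition
of the same order.

\subsection{Our results}

We give a new proof of the main theorem of JMP \cite[Theorem~1.1]{JMP}. For
$\cD\subseteq\cC$, write $\Good(\cD)$ for the event that no constraint of
$\cD$ is violated, and put
\[
Z_{\cD}=\nu(\Good(\cD)),\qquad \mu_{\cD}=\nu(\,\cdot\mid\Good(\cD)).
\]

\begin{theorem}\label{thm:main}
Let $c=1/7$, and assume that some $x\in(0,1)^{\cC}$ satisfies
\begin{equation}\label{eq:condition}
p_a\leq c\,x_a\prod_{b\in N_G^2(a)}(1-x_b)\qquad(a\in\cC).
\end{equation}
Then $Z_{\cC}$ is positive and admits an FPRAS. Furthermore, given
$0<\eps\leq1$, one can generate in polynomial expected time a random element
of $\Good(\cC)$ whose law is within total variation distance $\eps$ of
$\mu_{\cC}$.
\end{theorem}

\begin{remark}
The computational model is that of \cite{JMP}. The instance has size $I$ and
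lists the sets $\vbl(a)$. Testing a constraint and sampling from $\nu_v$
take time polynomial in $I$, and we may draw uniform random integers. The
algorithms are not given $x$ or the probabilities $p_a$. The sampler takes
expected time polynomial in $I$ and $1/\eps$. The FPRAS attains relative
error $\eps$ with probability at least $1-\delta$, in worst-case time
polynomial in $I$, $1/\eps$, and $\log(1/\delta)$. The exponents do not
depend on the domain sizes, the constraint sizes, or $\Delta$.
\end{remark}

\noindent\textbf{Related work.}
Two other samplers are known at this threshold. Achlioptas \cite{Ach} treats
a similar asymmetric condition, but the exponent of his running time grows
with $\Delta$ and with the sizes of the constraints and domains. Later
versions of \cite{LWYZZ} contain a recursive sampler for uniform variables
under the symmetric condition. That sampler is exact and much faster than
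ours. Neither result implies Theorem~\ref{thm:main}.

\subsection{Proof overview}

Counting reduces to sampling in the usual way \cite{JVV}. To sample, we
follow \cite{WY,Ach,JMP} and insert the constraints one by one. Thus, for
$a\in\cD\subseteq\cC$ and $\cD^-=\cD\setminus\{a\}$, we must move from
$\mu_{\cD^-}$ to $\mu_{\cD}$. As in \cite{JMP}, we use a Markov chain with
two properties: its stationary law is close to $\mu_{\cD}$, and its
Dirichlet form controls the difference of expectations
$\mu_{\cD^-}(f)-\mu_{\cD}(f)$.

JMP build their chain from an expansion of $\mu_{\cD^-}-\mu_{\cD}$ over
$2$-trees. The expansion involves differences of the same kind for smaller
families, so the chain contains nested copies of smaller chains. These are
entered through random lists of trees, and the analysis is an induction over
the nesting.

Like Achlioptas \cite[Section~5]{Ach}, we start instead from two copies of
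the system. For $f\colon\Omega\to\mathbb R$,
\begin{equation}\label{eq:two-copy}
Z_{\cD^-}Z_{\cD}\bigl(\mu_{\cD^-}(f)-\mu_{\cD}(f)\bigr)
=\sum_{\sigma,\tau\in\Good(\cD^-)}\nu(\sigma)\nu(\tau)
\bigl(\mathbf1_{B_a}(\sigma)-\mathbf1_{B_a}(\tau)\bigr)f(\sigma),
\end{equation}
as one sees by rewriting the difference of indicators as
$\mathbf1_{B_a^c}(\tau)-\mathbf1_{B_a^c}(\sigma)$. The right side has no
normalizing constant, so it needs to be expanded only once. In the expansion,
a constraint counts as violated if either $\sigma$ or $\tau$ violates it.
Achlioptas sums out $\tau$ and obtains a walk on assignments. A step of his
walk enumerates trees and local assignments and weights them using a
counting algorithm, which makes the exponent depend on the parameters.

The new idea here is to keep both the tree $\cT$ and the second assignment
$\tau$ in the state. Three elementary operations then suffice:
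\begin{itemize}[leftmargin=1.5em]
\item redraw $\tau$ outside the variables of $\cT$;
\item add one constraint to $\cT$, or remove one;
\item swap $\sigma$ and $\tau$ near $\cT$.
\end{itemize}
The last two operations give sign-reversing involutions on the terms of the
expansion, in the spirit of the involution principle of Garsia and Milne
\cite{GM}. (Cancellation by locally exchanging copies is also classical in
statistical mechanics; see, e.g., \cite{JM}.) Together they express
\eqref{eq:two-copy} through differences along single moves of the chain.
Partition functions occur only in the analysis, where one inequality,
Lemma~\ref{lem:sum}, controls them.

\section{Preliminaries}\label{sec:preliminaries}

From now on \eqref{eq:condition} is in force. Order the constraints as
$a_1,\ldots,a_m$, and let $\cC_i=\{a_1,\ldots,a_i\}$ for $0\leq i\leq m$.
We begin with the usual induction behind the LLL \cite{EL}.

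\begin{lemma}\label{lem:lll}
If $\cA\subseteq\cD\subseteq\cC$, then
$Z_{\cD}\geq Z_{\cA}\prod_{b\in\cD\setminus\cA}(1-cx_b)$. In particular,
$Z_{\cD}>0$.
\end{lemma}

\begin{proof}
Use induction on $|\cD|$. We may assume that there is some
$a\in\cD\setminus\cA$. Put $\cD^-=\cD\setminus\{a\}$. The event $B_a$ is
independent of $\Good(\cD^-\setminus N_G(a))$, so the induction hypothesis
and \eqref{eq:condition} give
\[
Z_{\cD^-}-Z_{\cD}\leq p_aZ_{\cD^-\setminus N_G(a)}
\leq p_aZ_{\cD^-}\prod_{b\in N_G(a)}(1-cx_b)^{-1}\leq cx_aZ_{\cD^-}.
\]
Now apply the induction hypothesis to $\cA\subseteq\cD^-$.
\end{proof}

Until the end of Section~\ref{sec:analysis}, we fix $a\in\cD\subseteq\cC$
and put $\cD^-=\cD\setminus\{a\}$. Our goal is the following statement, from
which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:algorithms}.

\begin{proposition}\label{prop:insert}
For $0<\delta\leq1$, there is a randomized algorithm
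$\Insert(\cD,a,\sigma,\delta)$ that takes $\sigma\in\Good(\cD^-)$ and returns
an element of $\Omega$, in worst-case time polynomial in $I$ and $1/\delta$.
If $\sigma\sim\mu_{\cD^-}$, then the law of the output is within total
variation distance $\delta$ of $\mu_{\cD}$.
\end{proposition}

\subsection{Selecting \texorpdfstring{$2$}{2}-trees}

We measure distances in $G[\cD]$, and take the distance to the empty set to
be infinite. For $\cT\subseteq\cD$, let $\vbl(\cT)=\bigcup_{t\in\cT}\vbl(t)$
and
\[
U_{\cT}=\vbl\bigl(\{b\in\cD:\dist(b,\cT)\leq1\}\bigr),\qquad
\cD_{\cT}=\{b\in\cD^-:\dist(b,\cT)>2\}.
\]
In particular, $\cD_\emptyset=\cD^-$. A constraint at distance at most one
from $\cT$ has all of its variables in $U_{\cT}$, and a constraint at
distance more than two has none.

The following selection procedure is that of LWYZZ \cite{LWYZZ}, except that
we let it reject the root. Its input is a set $\cB\subseteq\cD$. It examines
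constraints one at a time and accepts those that lie in $\cB$. It examines
$a$ first. Then, as long as some unexamined constraint is at distance exactly
two from the set accepted so far, it examines the earliest such constraint.
Its output is the accepted set.

A \emph{tree} is any possible output, and $\cL(\cT)$ denotes the set of
constraints examined on input $\cT$. The empty set is a tree, with
$\cL(\emptyset)=\{a\}$. The other trees are $2$-trees, a notion originating
in the work of Alon \cite{Alon}.

\begin{lemma}\label{lem:trees}
Let $\cT$ be a tree.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The output on input $\cT$ is $\cT$, and so is the output on every
input $\cB$ with $\cB\cap\cL(\cT)=\cT$.
\item No two members of $\cT$ share a variable, and $a\in\cT$ unless
$\cT=\emptyset$.
\item The set $\cL(\cT)$ contains every constraint at distance exactly two
from $\cT$, and is disjoint from $\cD_{\cT}$.
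\end{enumerate}
\end{lemma}

\begin{proof}
A run is unaffected by changing its input on constraints that it does not
examine. An input with output $\cT$ agrees with $\cT$ on every examined
constraint, so it has the same run as $\cT$. So does every input that agrees
with $\cT$ on $\cL(\cT)$. This proves (i). Each examined constraint other
than $a$ is at distance exactly two from the set accepted before it, which
gives (ii) and the second claim of (iii). The first claim of (iii) is the
stopping rule.
\end{proof}

Say that a tree $\cT$ \emph{fits} a nonempty set $\cQ\subseteq\cD$ if
$\cT\subseteq\cQ\subseteq\cL(\cT)$. In that case, let $d$ be the member of
$\cQ$ examined last on input $\cT$, and put
$\iota_{\cQ}(\cT)=\cT\mathbin{\triangle}\{d\}$. This pairing comes from
\cite[Lemma~6.2]{JMP}.

\begin{lemma}\label{lem:pairing}
The map $\iota_{\cQ}$ is an involution on the set of trees that fit $\cQ$.
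\end{lemma}

\begin{proof}
Let $\cT'=\cT\mathbin{\triangle}\{d\}\subseteq\cQ$. The runs on $\cT$ and
$\cT'$ coincide until they examine $d$, and at that moment both have examined
all of $\cQ$. Hence the run on $\cT'$ accepts all of $\cT'$. It follows that
$\cT'$ is a tree that fits $\cQ$, and that $d$ is still the member of $\cQ$
examined last.
\end{proof}

\subsection{A sum over trees}

Put $q_{\cT}=\prod_{t\in\cT}(2p_t)$. As in the branching-process argument of
\cite{MT}, we bound a sum over trees by comparing its terms with the
probabilities of disjoint events.

\begin{lemma}\label{lem:sum}
We have $\sum_{\cT\neq\emptyset}q_{\cT}\,(Z_{\cD_{\cT}}/Z_{\cD})^3\leq1$,
where the sum is over nonempty trees.
\end{lemma}

\begin{proof}
Let $y_b=x_b/2$. Then $1-x_b\leq(1-y_b)^2$, and
\[
(1-cx_b)^3\geq1-\tfrac37x_b\geq\max\{\tfrac47,\,1-y_b\}.
\]
Fix a nonempty tree $\cT$, and let $\cR=\cD\setminus(\cT\cup\cD_{\cT})$. By
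Lemma~\ref{lem:trees},
$\cL(\cT)\setminus\cT\subseteq\cR\subseteq\bigcup_{t\in\cT}N_G^2(t)$.
Therefore \eqref{eq:condition} and Lemma~\ref{lem:lll} give
\[
q_{\cT}\Bigl(\frac{Z_{\cD_{\cT}}}{Z_{\cD}}\Bigr)^3
\leq\prod_{t\in\cT}\frac{2cx_t}{(1-cx_t)^3}
    \prod_{b\in\cR}\frac{1-x_b}{(1-cx_b)^3}
\leq\prod_{t\in\cT}y_t\prod_{b\in\cL(\cT)\setminus\cT}(1-y_b).
\]
Let $\cB$ contain each $b\in\cD$ independently with probability $y_b$. The
right side is the probability that $\cB\cap\cL(\cT)=\cT$. By
Lemma~\ref{lem:trees}(i), these events are disjoint for distinct trees.
\end{proof}

\section{The insertion chain}\label{sec:chain}

\subsection{The state space}

For $\sigma,\tau\in\Omega$, let $\cQ(\sigma,\tau)$ be the set of constraints
of $\cD$ violated by at least one of $\sigma$ and $\tau$. A \emph{state} is a
triple $X=(\cT,\sigma,\tau)$ in which $\cT$ is a tree,
\[
\cT\subseteq\cQ(\sigma,\tau),\qquad\text{and}\qquad
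\sigma\in\Good(\cD_{\cT}).
\]
These conditions involve $\tau$ only through its values on $\vbl(\cT)$. Let
$\sS$ be the set of states, and give $X$ the weight
$w(X)=\nu(\sigma)\nu(\tau)$. We call $X$ a \emph{target state} if
$\cT=\emptyset$ and $\sigma\in\Good(\cD)$.

\subsection{Transitions}

There are $n=|\cD|+1$ \emph{moves}:
\begin{itemize}[leftmargin=1.5em]
\item for each $b\in\cD$, the \emph{toggle} of $b$ replaces $\cT$ by
$\cT\mathbin{\triangle}\{b\}$;
\item the \emph{swap} exchanges the values of $\sigma$ and $\tau$ on
$U_{\cT}$.
\end{itemize}
A move whose result would not be a state leaves $X$ unchanged. Thus every
move is an involution of $\sS$. It preserves $w$, since $\nu$ is a product
distribution.

Let $k=\lceil6/\delta\rceil$. Put $h(X)=1/k$ if $X$ is a target state, and
$h(X)=1$ otherwise. A step of the chain from $X=(\cT,\sigma,\tau)$ has two
stages.
\begin{enumerate}[leftmargin=2.2em]
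\item Redraw $\tau_v\sim\nu_v$ independently for all $v\notin\vbl(\cT)$.
\item With probability $h(X)$, apply a uniformly random move.
\end{enumerate}
We write $K$ for the transition kernel, and set $N=nk^3$.

The algorithm $\Insert(\cD,a,\sigma,\delta)$ draws $J$ uniformly from
$\{1,\ldots,N\}$ and runs the chain for $J$ steps from
$(\emptyset,\sigma,\sigma)$. If the final state is $(\cT',\sigma',\tau')$, it
returns $\sigma'$.

By Lemma~\ref{lem:trees}(i), one run of the selection procedure decides
whether a set is a tree. A step needs at most one such run, $|V|$ coordinate
samples, and $2m$ constraint tests. Since $N=O(m/\delta^3)$, the running
time is as claimed in Proposition~\ref{prop:insert}.

\section{Analysis of the insertion chain}\label{sec:analysis}

\subsection{The stationary distribution}

Let $\pi(X)=w(X)/(Mh(X))$, where $M$ normalizes $\pi$ to a probability
distribution on $\sS$. For any tree $\cT$, the sets $\vbl(t)$, $t\in\cT$, are
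disjoint from each other and from $\vbl(\cD_{\cT})$. Hence, by independence
under $\nu\otimes\nu$,
\begin{equation}\label{eq:mass}
\sum_{\sigma,\tau\,:\,(\cT,\sigma,\tau)\in\sS}\nu(\sigma)\nu(\tau)
\leq q_{\cT}Z_{\cD_{\cT}}.
\end{equation}

\begin{lemma}\label{lem:stationary}
Each stage of a step preserves $\pi$. The non-target states have total
weight at most $2Z_{\cD}$, and $M\leq2kZ_{\cD}$.
\end{lemma}

\begin{proof}
Under $\pi$, given the rest of the state, the values of $\tau$ outside
$\vbl(\cT)$ have their product law. So the first stage preserves $\pi$. In
the second stage, the probability of being at $X$ and applying the move
$\phi$ is $w(X)/(nM)$. This is the same for $X$ and $\phi(X)$, so the second
stage is reversible with respect to $\pi$.

The target states have total weight $Z_{\cD}$. The other states with
$\cT=\emptyset$ have weight $Z_{\cD^-}-Z_{\cD}\leq Z_{\cD}$, by
Lemma~\ref{lem:lll}. Those with $\cT\neq\emptyset$ have weight at most
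$Z_{\cD}$, by \eqref{eq:mass}, Lemma~\ref{lem:sum}, and
$Z_{\cD_{\cT}}\geq Z_{\cD}$. Thus $M\leq(k+2)Z_{\cD}\leq2kZ_{\cD}$.
\end{proof}

\subsection{The two involutions}

Call $f\colon\sS\to\mathbb R$ \emph{local} if $f(\cT,\sigma,\tau)$ depends on
$\tau$ only through its values on $\vbl(\cT)$. A local $f$ defines a function
$f_0(\sigma)=f(\emptyset,\sigma,\tau)$ on $\Good(\cD^-)$. With $\phi$ ranging
over the moves, let
\[
\cE(f)=\sum_{X\in\sS}\sum_{\phi}w(X)\bigl(f(X)-f(\phi(X))\bigr)^2.
\]

\begin{lemma}\label{lem:key}
Every local $f$ satisfies
$|\mu_{\cD^-}(f_0)-\mu_{\cD}(f_0)|\leq2\sqrt{\cE(f)/Z_{\cD}}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of triples $X=(\cT,\sigma,\tau)$ such that exactly
one of $\sigma,\tau$ violates $a$, and $\cT$ is a tree that fits
$\cQ(\sigma,\tau)$. For such a triple, both $\sigma$ and $\tau$ satisfy
$\cD_{\cT}$, by Lemma~\ref{lem:trees}(iii). In particular,
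$\Gamma\subseteq\sS$. Give $X\in\Gamma$ the sign
\[
s(X)=(-1)^{|\cT|}\bigl(\mathbf1_{B_a}(\sigma)-\mathbf1_{B_a}(\tau)\bigr)
\in\{-1,1\}.
\]
Let $\Gamma_+$ and $\sS_+$ be the parts of $\Gamma$ and $\sS$ on which
$\cT\neq\emptyset$. Since $\cL(\emptyset)=\{a\}$, the triples in
$\Gamma\setminus\Gamma_+$ correspond to the pairs
$\sigma,\tau\in\Good(\cD^-)$ of which exactly one violates $a$. So
\eqref{eq:two-copy} becomes
\begin{equation}\label{eq:two-sums}
Z_{\cD^-}Z_{\cD}\bigl(\mu_{\cD^-}(f_0)-\mu_{\cD}(f_0)\bigr)
=\sum_{X\in\Gamma}s(X)w(X)f(X)-\sum_{X\in\Gamma_+}s(X)w(X)f(X).
\end{equation}
We split each of $\Gamma$ and $\Gamma_+$ into pairs of equal weight and
opposite sign.

\emph{Toggles pair up $\Gamma$.} By Lemma~\ref{lem:pairing}, replacing $\cT$
by $\iota_{\cQ(\sigma,\tau)}(\cT)$ is an involution of $\Gamma$. It changes
$|\cT|$ by one, so it reverses the sign. In each pair, the state with the
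larger tree lies in $\Gamma_+$, and its partner is obtained by toggling a
member of that tree.

\emph{The swap pairs up $\Gamma_+$.} A constraint whose variables lie all
inside or all outside $U_{\cT}$ belongs to $\cQ(\sigma,\tau)$ after the swap
if and only if it did before. Every other constraint is at distance exactly
two from $\cT$. It therefore lies in $\cL(\cT)\setminus\cT$ and has no effect
on whether $\cT$ fits. Finally, $a\in\cT$, so the swap exchanges
$\mathbf1_{B_a}(\sigma)$ and $\mathbf1_{B_a}(\tau)$. Hence it maps $\Gamma_+$
to itself and reverses the sign.

For $X=(\cT,\sigma,\tau)\in\sS_+$, let $\nabla(X)$ be the maximum of
$|f(X)-f(\phi(X))|$, where $\phi$ is the swap or the toggle of a member of
$\cT$. By the two pairings, each sum in \eqref{eq:two-sums} has absolute
value at most
\begin{equation}\label{eq:integrate}
\sum_{X\in\Gamma_+}w(X)\nabla(X)
\leq\sum_{X\in\sS_+}w(X)\nabla(X)\,\mathbf1_{\Good(\cD_{\cT})}(\tau)
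=\sum_{X\in\sS_+}w(X)\nabla(X)\,Z_{\cD_{\cT}}.
\end{equation}
To justify the equality, fix $\cT$ and $\sigma$. The moves defining $\nabla$
do not enlarge the tree, and they copy values from $\tau$ only on $U_{\cT}$.
Since $f$ is local, both the condition $X\in\sS$ and the value $\nabla(X)$
depend on $\tau$ only through its values on $U_{\cT}$. The event
$\tau\in\Good(\cD_{\cT})$ is independent of these values and has probability
$Z_{\cD_{\cT}}$.

By Cauchy--Schwarz, \eqref{eq:mass}, and Lemma~\ref{lem:sum}, the right side
of \eqref{eq:integrate} is at most
\[
\Bigl(\sum_{\cT\neq\emptyset}q_{\cT}Z_{\cD_{\cT}}^3\Bigr)^{1/2}
\Bigl(\sum_{X\in\sS_+}w(X)\nabla(X)^2\Bigr)^{1/2}
\leq Z_{\cD}^{3/2}\,\cE(f)^{1/2}.
\]
Dividing \eqref{eq:two-sums} by $Z_{\cD^-}Z_{\cD}\geq Z_{\cD}^2$ finishes the
proof.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Proposition~\ref{prop:insert}]
Fix $W\subseteq\Omega$, and let
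\[
g(\cT,\sigma,\tau)=\mathbf1_W(\sigma),\qquad f=\frac1N\sum_{j=1}^NK^jg.
\]
The function $f$ is local, because every step begins by redrawing $\tau$
outside $\vbl(\cT)$. On an input with law $\mu_{\cD^-}$, the output of
$\Insert$ lies in $W$ with probability $\mu_{\cD^-}(f_0)$. We must compare
this with $\mu_{\cD}(W)$.

Let $X_0\sim\pi$, and let $X_1$ be the state one step later. The first stage
of the step preserves both $\pi$ and the value of $f$. Also $X_1\sim\pi$.
Therefore
\[
\frac{\cE(f)}{nM}=\mathbb E\bigl[(f(X_0)-f(X_1))^2\bigr]
=2\pi\bigl(f\cdot(f-Kf)\bigr)\leq\frac2N,
\]
where the inequality holds because $0\leq f,g\leq1$ and
$f-Kf=(Kg-K^{N+1}g)/N$. As $M\leq2kZ_{\cD}$ and $N=nk^3$, we get
$\cE(f)\leq4Z_{\cD}/k^2$. Lemma~\ref{lem:key} now gives
\[
|\mu_{\cD^-}(f_0)-\mu_{\cD}(f_0)|\leq4/k.
\]

Stationarity also gives $\pi(f)=\pi(g)$. Separating the target states, we
find
\[
0=M\pi(f-g)=kZ_{\cD}\bigl(\mu_{\cD}(f_0)-\mu_{\cD}(W)\bigr)
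+\sum_{X\text{ non-target}}w(X)\bigl(f(X)-g(X)\bigr).
\]
By Lemma~\ref{lem:stationary}, the last sum has absolute value at most
$2Z_{\cD}$, so $|\mu_{\cD}(f_0)-\mu_{\cD}(W)|\leq2/k$. Altogether,
$|\mu_{\cD^-}(f_0)-\mu_{\cD}(W)|\leq6/k\leq\delta$ for every $W$.
\end{proof}

\section{The sampling and counting algorithms}\label{sec:algorithms}

For $0\leq i\leq m$ and $0<\eta\leq1$, define $\Trial(i,\eta)$ as follows.
Draw $\sigma\sim\nu$. In round $j=1,\ldots,i$, replace $\sigma$ by
$\Insert(\cC_j,a_j,\sigma,\eta/m)$, and stop with the failure symbol $\bot$
if the result is not in $\Good(\cC_j)$. If no round fails, return $\sigma$.

A trial takes worst-case time polynomial in $I$ and $1/\eta$. View round $j$
as a Markov kernel that fixes $\bot$. By Proposition~\ref{prop:insert}, it
sends $\mu_{\cC_{j-1}}$ to a law within $\eta/m$ of $\mu_{\cC_j}$. Kernels do
not increase total variation distance, so the errors add. Thus the output of
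$\Trial(i,\eta)$ has law within $\eta$ of $\mu_{\cC_i}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lll} gives $Z_{\cC}>0$.

To sample, repeat $\Trial(m,\eps/2)$ until it returns an assignment, which
necessarily lies in $\Good(\cC)$. A trial fails with probability at most
$\eps/2\leq1/2$, so the expected number of trials is at most two.
Conditioning on success moves the law of a trial by at most $\eps/2$ in total
variation. The output therefore has law within $\eps$ of $\mu_{\cC}$.

To count, let $0<\eps,\delta<1$, and write $Z_{\cC}=\prod_{i=1}^m\rho_i$,
where
\[
\rho_i=Z_{\cC_i}/Z_{\cC_{i-1}}=\mu_{\cC_{i-1}}(B_{a_i}^c)\geq1/2
\]
by Lemma~\ref{lem:lll}. Put $\eta=\eps/(8m)$. For each $i$, make
$\lceil\eta^{-2}\log(2m/\delta)\rceil$ independent calls to
$\Trial(i-1,\eta)$, and let $\widehat\rho_i$ be the fraction that return an
assignment satisfying $a_i$. Then $|\mathbb E\widehat\rho_i-\rho_i|\leq\eta$.
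By Hoeffding's inequality and a union bound, with probability at least
$1-\delta$ we have $|\widehat\rho_i-\rho_i|\leq2\eta$ for all $i$. In that
case $|\widehat\rho_i/\rho_i-1|\leq\eps/(2m)$ for all $i$, and so
\[
1-\eps\leq\frac1{Z_{\cC}}\prod_{i=1}^m\widehat\rho_i
\leq\mathrm e^{\eps/2}\leq1+\eps.
\]
Computing $\prod_i\widehat\rho_i$ takes worst-case time polynomial in $I$,
$1/\eps$, and $\log(1/\delta)$.
\end{proof}

\end{document}
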